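\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathsf R}
\newcommand{\tH}{\widetilde H}
\newcommand{\tw}{\widetilde w}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\Ric}{R_{\mu\nu}R^{\mu\nu}}
\newcommand{\Riem}{R_{\mu\nu\rho\tau}R^{\mu\nu\rho\tau}}

\title{A short derivation of the conserved stress-energy tensor\\
of Dirac fields and of its trace anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
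Dappiaggi, Hack and Pinamonti showed that the point-split stress-energy tensor
of a Dirac field, improved by $-1/6$ times the Lagrangian, obeys the first four
of Wald's axioms, and they computed its trace. We give a short proof. Once the
smooth term $\sigma V_1$ is subtracted from the Hadamard parametrix, the
parametrix commutes with the Dirac operator to the relevant order, and
conservation follows from the classical identity. The subtraction has exactly
the effect of the improvement term. Every calculation is done by hand, and
three constants in the original statement are corrected.}

\tableofcontents

\section{Introduction}

The expected stress-energy tensor of a free field on a curved spacetime is
obtained by removing the Hadamard parametrix from the two-point function,
differentiating, and letting the two points coincide. The parametrix solves the
field equation only up to a smooth error, so the result need not be conserved.
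For scalar fields, Wald \cite{Wald} restored conservation with a curvature term,
and Moretti \cite{Moretti} showed that one may instead add to the classical
tensor a term which vanishes on shell.

The Dirac counterpart is theorem 4.1 of Dappiaggi, Hack and Pinamonti
\cite{DHP}, which put the trace anomaly found in \cite{Christensen} on a
rigorous footing. Its proof uses a deformation of the spacetime, propagation of
singularities, and ten coincidence limits of derivatives of the parametrix,
several of which rest on long calculations supported by computer algebra. The
simplest later treatment known to us is that of Zahn \cite[section 4]{Zahn15}.
By a direct computation with curvature commutators, he proves first order
identities between the Hadamard coefficients. These make the smooth errors
explicit, and the divergence is thereby reduced to coincidence limits of
derivatives of the coefficients. The anomaly of chiral fermions was later
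obtained from explicit coincidence limits in \cite{FZ}.

We shorten this route in two places. First, we derive Zahn's identities with no
curvature computation, from the fact that the Dirac operator commutes with its
square. The device, conjugation by the Gaussian factor of the heat kernel, is
the one Kami\'nski \cite{Kaminski} used to prove the symmetry of the Hadamard
coefficients. Second, and mainly, we do not evaluate the errors which enter the
divergence. We observe that they all come from the commutator of the parametrix
with the Dirac operator, and that a single subtraction removes them. No
derivative of $V_1$ has to be evaluated, and neither the symmetry of the
coefficients nor microlocal analysis is needed. The general idea of restoring
conservation by redefining the parametrix belongs to Hollands and Wald
\cite{HW} and, for Dirac fields, to Zahn \cite{Zahn14}. Smooth terms like the
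one we subtract also occur in the DeWitt--Schwinger expansion, see
\cite{Christensen,HM}.

We treat every globally hyperbolic spacetime, every mass $m\geq0$ and every
Hadamard state, with the prescription of \cite{DHP} unchanged. The statement
printed in the April 2009 preprint, to which all our references to \cite{DHP}
point, contains three incorrect constants. We prove the corrected statement and
list the differences after the proof. Beyond the definitions, we use only
textbook facts: the geometric identities of appendix \ref{conv} and the
two-point function of the Minkowski vacuum.

\section{Dirac fields: the classical input}

\subsection{On bispinors and Dirac operators}

Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime of signature
$(-,+,+,+)$, with a spin structure and Dirac bundle $S$. We work in a convex
normal neighbourhood, where $\sigma(x,y)$ is half the signed squared geodesic
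distance. A \emph{bispinor} is a field of linear maps $F(x,y):S_x\to S_y$, that
is, a cospinor at $x$ and a spinor at $y$. We write $\nabla$ and $\nabla'$ for
the covariant derivatives at $x$ and at $y$, $[F]$ for the restriction to
$x=y$, and $\Tr$ for the spinor trace. Inside square brackets, indices at the
two points are identified.

The two operators
\[
\sn_xF\doteq(\nabla_\mu F)\gamma^\mu,\qquad
\sn_yF\doteq\gamma^\mu\nabla'_\mu F
\]
commute. In either variable we put
\[
D\doteq-\sn+m,\qquad D'\doteq\sn+m,\qquad
P\doteq-DD'=\sn^2-m^2=\Box-\tfrac14R-m^2 .
\]
The central role is played by
\[
Q\doteq\sn_x+\sn_y=D'_x-D_y .
\]
If $F$ is the kernel of an operator, then $QF$ is the kernel of the commutator
of $\sn$ with that operator. Clearly $Q$ commutes with all the operators above,
and
\begin{equation}\label{PP}
P_x-P_y=(\sn_x-\sn_y)\,Q .
\end{equation}

\subsection{On the divergence of the canonical tensor}

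For a smooth bispinor $F$, define
\[
t_{\mu\nu}(F)\doteq\tfrac12\Tr\gamma_{(\mu}\big[\nabla_{\nu)}F-\nabla'_{\nu)}F\big],
\qquad
L(F)\doteq\tfrac12\Tr\big[(D'_x+D_y)F\big].
\]
For $F=\psi(y)\psi^\dagger(x)$ these are the canonical stress-energy tensor and
the Lagrangian of a classical field. By cyclicity of the trace,
\begin{equation}\label{ctrace}
g^{\mu\nu}t_{\mu\nu}(F)=L(F)-m\Tr[F].
\end{equation}
The classical conservation law needs only the difference of the two Dirac
equations, and only to first order at the diagonal.

\begin{lemma}\label{div}
If $F$ is smooth and the first derivatives of $QF$ vanish on the diagonal, then
$\nabla^\mu t_{\mu\nu}(F)=0$.
\end{lemma}

\begin{proof}
By Synge's rule \eqref{synge},
\[
4\nabla^\mu t_{\mu\nu}(F)=\Tr\gamma_\nu\big[(\Box_x-\Box_y)F\big]
+\Tr\gamma^\mu\big[(\nabla_\mu+\nabla'_\mu)(\nabla_\nu-\nabla'_\nu)F\big].
\]
On the diagonal, $\Box_x-\Box_y$ may be replaced by $P_x-P_y$, so the first term
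vanishes by \eqref{PP}. Exchanging the two factors in the second term turns it
into
\[
\Tr\big[(\nabla_\nu-\nabla'_\nu)QF\big]
-\Tr\big((\gamma^\mu\Omega_{\mu\nu}+\Omega_{\mu\nu}\gamma^\mu)[F]\big),
\]
where $\Omega$ is the spin curvature. The first summand vanishes by hypothesis
and the second by the Bianchi identity \eqref{spin}.
\end{proof}

\section{Dirac fields: the quantum input}

\subsection{Hadamard coefficients and Hadamard states}

Put $\sigma^\mu\doteq\nabla^\mu\sigma$ and
$\cT_n\doteq2\sigma^\mu\nabla_\mu+(\Box_x\sigma)-4+2n$. The \emph{Hadamard
coefficients} $U\doteq A_0$ and $V_n\doteq A_{n+1}/n!$ are given by the smooth
solutions of
\begin{equation}\label{transport}
\cT_nA_n+P_xA_{n-1}=0\quad(n\geq0),\qquad A_{-1}=0,\qquad[A_0]=1 .
\end{equation}
These are the recursion relations of \cite[appendix A.3]{DHP}. In normal
coordinates $x^\mu$ centred at $y$, and in a spin frame parallel along the
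radial geodesics, \eqref{normal} gives
\begin{equation}\label{radial}
\cT_n=2u\,(x^\mu\partial_\mu+n)\,u^{-1},\qquad u\doteq|\det g|^{-1/4}.
\end{equation}
So \eqref{transport} is solved by integration along rays. If $\cT_nF=0$, then
$F/u$ is homogeneous of degree $-n$. Hence, for smooth $F$,
\begin{equation}\label{unique}
\cT_nF=0\ \Longrightarrow\ F=0,\qquad
\text{provided that $n\geq1$, or that $n=0$ and $[F]=0$.}
\end{equation}
In particular the coefficients are unique, and $U=uI$, where $I$ is the parallel
transport of spinors from $x$ to $y$. Since $du$ and the connection form vanish
at the origin, $[\nabla U]=0$. Synge's rule then gives $[\nabla'U]=0$.

The two-point function $\omega^-(x,y)=\omega(\psi^\dagger(x)\psi(y))$ of a state
$\omega$ of the Dirac field is a distributional bispinor with
$D'_x\omega^-=D_y\omega^-=0$. Therefore $Q\omega^-=0$. We need only the following
part of the Hadamard condition.

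\begin{definition}\label{had}
Fix a length $\lambda>0$. We say that $\omega^-$ has {\bf Hadamard form} if,
locally and with the usual $i\epsilon$ prescription,
\[
\omega^-=-\frac1{8\pi^2}D'_y(H+W),\qquad
H\doteq\frac U\sigma+V\ell,\qquad \ell\doteq\ln\frac\sigma{\lambda^2}.
\]
Here $V$ and $W$ are smooth, and for every $N$ the difference
$V-\sum_{n<N}V_n\sigma^n$ is $\sigma^N$ times a smooth bispinor.
\end{definition}

We shall use $H$ and $\omega^-$ only where $\sigma>0$. There both are smooth
functions, and the $i\epsilon$ prescription plays no role.

\subsection{On a parametrix adapted to the Dirac operator}

For a function $f$ of $\sigma$, the Leibniz rule and
$\sigma^\mu\sigma_\mu=2\sigma$ give
\begin{equation}\label{leibniz}
Q(fF)=f\,QF+f'\,qF,\qquad
P_x(fF)=f\,P_xF+f'\,\cT_2F+2\sigma f''F,
\end{equation}
where
$qF\doteq F\gamma^\mu\nabla_\mu\sigma+(\nabla'_\mu\sigma)\gamma^\mu F$.
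Note that $[qF]=0$ for smooth $F$. The next lemma states the identities of
\cite[section 4]{Zahn15} in our normalisation.

\begin{lemma}\label{inter}
$B_n\doteq QA_n+qA_{n+1}$ vanishes for every $n\geq-1$.
\end{lemma}

\begin{proof}
Let $k\doteq s^{-2}e^{\sigma/s}$, with $s>0$ an auxiliary variable. For a smooth
bispinor $F$ independent of $s$, \eqref{leibniz} yields
\[
Q(ks^nF)=k\,(s^nQF+s^{n-1}qF),\qquad
(P_x+2\partial_s)(ks^nF)=k\,(s^nP_xF+s^{n-1}\cT_nF).
\]
The operators $Q$ and $P_x+2\partial_s$ commute. Apply them to $ks^nF$ in both
orders and compare the coefficients of $ks^{n-2}$ and $ks^{n-1}$:
\[
\cT_{n-1}\,q=q\,\cT_n,\qquad \cT_nQ+P_x\,q=Q\,\cT_n+qP_x .
\]
Consequently, for $n\geq0$,
\[
\cT_nB_n+P_xB_{n-1}
=Q(\cT_nA_n+P_xA_{n-1})+q(\cT_{n+1}A_{n+1}+P_xA_n)=0 .
\]
Parallel transport respects Clifford multiplication and carries $\nabla\sigma$
to $-\nabla'\sigma$, so $B_{-1}=u\,qI=0$. Moreover $[B_0]=[QU]=0$. The claim
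follows from \eqref{unique} by induction.
\end{proof}

To keep track of remainders, let $F$ be smooth on $\{\sigma>0\}$. We write
$F=O_p$ if, for every $j\geq0$, all $j$-th derivatives of $F$ in $(x,y)$ are
$O(r^{p-j}|\ln r|)$ as $x$ tends to $y$ along any fixed spacelike geodesic. Here
$r$ is the arc length from $y$, so that $\sigma=r^2/2$. Three rules follow at
once.
\begin{itemize}
\item If $G$ is smooth and its derivatives of order less than $p$ vanish on the
diagonal, then $G$ and $G\ell$ are $O_p$. Indeed, the $j$-th derivatives of
$\ell$ are $O(r^{-j})$ for $j\geq1$.
\item A differential operator of order $j$ maps $O_p$ to $O_{p-j}$.
\item If $F=O_p$ is smooth across the diagonal, then its derivatives of order
less than $p$ vanish there.
\end{itemize}

\begin{proposition}\label{key}
The parametrix $\tH\doteq H-\sigma V_1$ satisfies
\[
Q\tH=O_3,\qquad P_y\tH=2V_1+O_2 .
\]
\end{proposition}

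\begin{proof}
By definition \ref{had},
\[
\tH=\frac1\sigma\,U+\ell\,V_0+\sigma(\ell-1)\,V_1+O_4 .
\]
The purpose of the subtraction is that each of the first two scalar factors is
now the derivative of the next one. Hence \eqref{leibniz} gives
\[
Q\tH=-\frac{B_{-1}}{\sigma^2}+\frac{B_0}\sigma+\ell B_1
+\sigma(\ell-1)\,QV_1+O_3 .
\]
By lemma \ref{inter} the first three terms are zero. The fourth is $O_3$, because
$QV_1=-qA_3$ vanishes on the diagonal. In the same way,
\[
P_x\tH=-\frac{\cT_0U}{\sigma^2}+\frac{P_xU+\cT_1V_0}\sigma
+\ell\,(P_xV_0+\cT_2V_1)+2V_1+O_2 ,
\]
which is $2V_1+O_2$ by \eqref{transport}. Finally $(P_x-P_y)\tH=O_2$, by
\eqref{PP} and the first assertion.
\end{proof}

\section{The expected stress-energy tensor}

\subsection{Point splitting: the prescription and the requirements}

For a Hadamard state $\omega$, consider the smooth bispinor
\[
w\doteq-D'_yW=8\pi^2\omega^-+D'_yH .
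\]
The prescription of \cite{DHP} depends on a real parameter $c$ and reads
\begin{equation}\label{def}
\omega(\wick{T_{\mu\nu}})\doteq
\frac1{8\pi^2}\big(t_{\mu\nu}(w)+c\,g_{\mu\nu}L(w)\big).
\end{equation}
In the notation of that paper this is $(8\pi^2)^{-1}\Tr[D^c_{\mu\nu}W]$, with
\[
D^c_{\mu\nu}=-\tfrac12\gamma_{(\mu}\big(\nabla_{\nu)}-\nabla'_{\nu)}\big)D'_y
-\tfrac c2\,g_{\mu\nu}(D'_x+D_y)D'_y .
\]

\begin{definition}
The {\bf reduced Wald axioms} are the following conditions on
$\omega(\wick{T_{\mu\nu}})$, for Hadamard states.
\begin{enumerate}
\item If $\omega_1^--\omega_2^-$ is smooth, then
$\omega_1(\wick{T_{\mu\nu}})-\omega_2(\wick{T_{\mu\nu}})
=t_{\mu\nu}(\omega_1^--\omega_2^-)$.
\item Let $\chi:M_1\to M_2$ be an isometric embedding which preserves
orientations and spin structures. If $\omega_1$ is the pull-back of $\omega_2$,
so that $\omega_1^-=\chi^*\omega_2^-$, then
$\omega_1(\wick{T_{\mu\nu}})=\chi^*\omega_2(\wick{T_{\mu\nu}})$.
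\item $\nabla^\mu\omega(\wick{T_{\mu\nu}})=0$.
\item $\omega(\wick{T_{\mu\nu}})=0$ in the Minkowski vacuum.
\end{enumerate}
\end{definition}

\subsection{Point splitting: conservation and the anomaly}

\begin{theorem}\label{main}
Let $c=-1/6$. For $m>0$ let $\lambda^2=2\exp(\frac32-2\gamma_E)\,m^{-2}$, where
$\gamma_E$ is Euler's constant, and for $m=0$ let $\lambda$ be arbitrary. Then
\eqref{def} satisfies the reduced Wald axioms, and in every Hadamard state
\begin{align*}
g^{\mu\nu}\omega(\wick{T_{\mu\nu}})
&=\mathcal A-\frac1{\pi^2}\Big(\frac{m^4}8+\frac{m^2R}{48}\Big)
+\frac m{8\pi^2}\Tr[D'_yW],\\[4pt]
\mathcal A&\doteq-\frac1{\pi^2}\Big(\frac{R^2}{1152}-\frac{\Box R}{480}
-\frac{\Ric}{720}-\frac{7\,\Riem}{5760}\Big)\\
&=\frac1{2880\pi^2}\Big(\frac72C_{\mu\nu\rho\tau}C^{\mu\nu\rho\tau}
+11\Big(\Ric-\frac13R^2\Big)+6\,\Box R\Big).
\end{align*}
Only axiom 4 depends on the choice of $\lambda$.
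\end{theorem}

\begin{proof}
\emph{Conservation and trace.} Keep $c$ and $\lambda$ arbitrary for now, and put
$v\doteq\Tr[V_1]$. Split $w$ into two smooth parts,
\[
w=\tw+z,\qquad z\doteq D'_y(\sigma V_1),\qquad
\tw=8\pi^2\omega^-+D'_y\tH .
\]
Since $Q\omega^-=D_y\omega^-=0$, proposition \ref{key} gives
\[
Q\tw=D'_yQ\tH=O_2,\qquad D_y\tw=-P_y\tH=-2V_1+O_2 .
\]
Thus $Q\tw$ vanishes on the diagonal together with its first derivatives. From
lemma \ref{div} and from $D'_x+D_y=Q+2D_y$ we obtain
\begin{equation}\label{tw}
\nabla^\mu t_{\mu\nu}(\tw)=0,\qquad L(\tw)=-2v .
\end{equation}
The other part is $z=(\nabla'_\mu\sigma)\gamma^\mu V_1+\sigma D'_yV_1$. By
\eqref{sigma}, $[z]=0$ and
$[\nabla'_\nu z]=-[\nabla_\nu z]=\gamma_\nu[V_1]$. Hence
$t_{\mu\nu}(z)=-v\,g_{\mu\nu}$, and $L(z)=-4v$ by \eqref{ctrace}. Adding the two
parts,
\begin{equation}\label{master}
8\pi^2\,\omega(\wick{T_{\mu\nu}})=t_{\mu\nu}(\tw)-(1+6c)\,v\,g_{\mu\nu}.
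\end{equation}
For $c=-1/6$ only the conserved tensor $t_{\mu\nu}(\tw)$ remains, which proves
axiom 3. By \eqref{ctrace}, \eqref{tw} and $[\tw]=[w]$, its trace is
\begin{equation}\label{trace}
8\pi^2g^{\mu\nu}\omega(\wick{T_{\mu\nu}})=-2v+m\Tr[D'_yW].
\end{equation}
Inserting the value of $v$ from proposition \ref{v1} gives the asserted formula.
The second form of $\mathcal A$ follows from
$C_{\mu\nu\rho\tau}C^{\mu\nu\rho\tau}=\Riem-2\Ric+\frac13R^2$.

\emph{Axiom 1.} We have $w_1-w_2=8\pi^2(\omega_1^--\omega_2^-)$, while
$L(w)=-6v$ is the same in every state.

\emph{Axiom 2.} Locally $\chi$ preserves $\sigma$ and the Dirac operators. By
uniqueness it also preserves $U$, $V_0$ and $V_1$. So the parametrices of the
two spacetimes obey $H_1-\chi^*H_2=O_4$, and $w_1-\chi^*w_2=O_3$. A smooth
bispinor of this order does not contribute to \eqref{def}. The same argument
shows that \eqref{def} is independent of the choice of $V$ and of the
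neighbourhood.

\emph{Axiom 4.} The vacuum is Poincar\'e invariant. By axiom 2 its tensor is
therefore a multiple of $g_{\mu\nu}$, and \eqref{trace} determines it. In flat
space $U=1$, $V_0=m^2/2$ and $V_1=m^4/8$, so $v=m^4/2$. For $m=0$ the right hand
side of \eqref{trace} is zero. For $m>0$ the vacuum has, at $\sigma>0$,
\[
H+W=\frac{2m\,K_1(m\sqrt{2\sigma})}{\sqrt{2\sigma}}
=\frac1\sigma+\frac{m^2}2\Big(\ln\frac{e^{2\gamma_E}m^2\sigma}2-1\Big)
+O(\sigma\ln\sigma)
\]
times the unit matrix, where $K_1$ is the modified Bessel function. Thus $W$ is
a multiple of the unit matrix, and
\[
[W]=\tfrac12m^2(\Lambda-1),\qquad
\Lambda\doteq\ln\big(\tfrac12e^{2\gamma_E}m^2\lambda^2\big).
\]
As $\Tr\gamma^\mu=0$, we get $\Tr[D'_yW]=2m^3(\Lambda-1)$, and \eqref{trace}
gives
\begin{equation}\label{mink}
\omega(\wick{T_{\mu\nu}})=\frac{m^4}{16\pi^2}\Big(\Lambda-\frac32\Big)g_{\mu\nu}.
\end{equation}
This vanishes precisely for the stated value of $\lambda$.
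\end{proof}

\begin{remark}
By \eqref{master}, the divergence for general $c$ is
$-(1+6c)\nabla_\nu v/8\pi^2$. So $c=-1/6$ is forced on every spacetime on which
$v$ is not locally constant.
\end{remark}

\begin{remark}
Theorem \ref{main} differs from the statement printed in \cite{DHP} in three
constants.
\begin{enumerate}
\item The factor $1/8\pi^2$ in front of $m\Tr[D'_yW]$ is missing there. The proof
in \cite{DHP} arrives at our \eqref{trace}, so this is a misprint.
\item The scale is given there as $\lambda=2\exp(\frac72-2\gamma_E)m^{-2}$. For
dimensional reasons this must be read as $\lambda^2$. By \eqref{mink}, it then
leaves the vacuum value $m^4g_{\mu\nu}/8\pi^2$, so $\frac72$ has to be replaced
by $\frac32$.
\item The term $\Box R$ has the opposite sign there. A change of curvature
convention cannot account for this, since it would also reverse the term $m^2R$.
Our sign is derived in appendix \ref{coeff}. It agrees with the scalar formula
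\cite[eq.~(2.46)]{FZ} at coupling $\xi=\frac14$.
\end{enumerate}
\end{remark}

\section{Conclusions and outlook}

Equation \eqref{master} explains the number $-1/6$. The improved tensor built
from $H$ is the canonical tensor built from $H-\sigma V_1$, and the latter is
conserved for the same reason as the classical one. Its divergence sees only the
difference of the two Dirac equations, which the new parametrix satisfies to the
required order. Its trace sees their sum, and the error $2V_1$ left in
proposition \ref{key} is the anomaly.

Lemmas \ref{div} and \ref{inter} make no essential use of the dimension. It
would be natural to try the same subtraction in other even dimensions and in the
presence of a gauge field. We have not done so here.

\appendix
\section{Conventions and one curvature calculation}

\subsection{Conventions and standard identities}\label{conv}

The facts in this subsection are standard; see \cite{LM} for spin geometry and
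\cite{PPV} for bitensors and normal coordinates. We use
$(\nabla_\mu\nabla_\nu-\nabla_\nu\nabla_\mu)X^\alpha
=R^\alpha{}_{\beta\mu\nu}X^\beta$ and
$R_{\mu\nu}=R^\alpha{}_{\mu\alpha\nu}$, and $C_{\mu\nu\rho\tau}$ is the Weyl
tensor. The $\gamma$-matrices are covariantly constant and obey
$\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2g_{\mu\nu}$. The spin curvature
$\Omega_{\mu\nu}=\frac14R_{\mu\nu\alpha\beta}\gamma^\alpha\gamma^\beta$ acts as
$\psi\mapsto\Omega_{\mu\nu}\psi$ on spinors and as
$\psi^\dagger\mapsto-\psi^\dagger\Omega_{\mu\nu}$ on cospinors. On both,
Lichnerowicz's formula reads $\sn^2=\Box-\frac14R$, with
$\Box=\nabla^\mu\nabla_\mu$. The first Bianchi identity and the trace of four
$\gamma$-matrices give
\begin{equation}\label{spin}
\gamma^\mu\Omega_{\mu\nu}+\Omega_{\mu\nu}\gamma^\mu
=\tfrac12R_{\mu\nu\alpha\beta}\gamma^{[\mu}\gamma^\alpha\gamma^{\beta]}=0,
\qquad
\Tr\Omega_{\mu\nu}\Omega^{\mu\nu}=-\tfrac12\Riem .
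\end{equation}
Synge's rule is the chain rule along the diagonal: for a smooth bitensor $G$,
\begin{equation}\label{synge}
\nabla_\mu[G]=[\nabla_\mu G+\nabla'_\mu G].
\end{equation}
The function $\sigma$ satisfies $\sigma^\mu\sigma_\mu=2\sigma$ and
\begin{equation}\label{sigma}
[\sigma]=[\nabla\sigma]=[\nabla'\sigma]=0,\qquad
[\nabla_\mu\nabla_\nu\sigma]=[\nabla'_\mu\nabla'_\nu\sigma]
=-[\nabla_\mu\nabla'_\nu\sigma]=g_{\mu\nu}.
\end{equation}
In normal coordinates centred at $y$, with $u=|\det g|^{-1/4}$,
\begin{equation}\label{normal}
\sigma^\mu=x^\mu,\qquad
\Box_x\sigma=4-2x^\mu\partial_\mu\ln u,\qquad
g^{\mu\nu}=\eta^{\mu\nu}
+\tfrac13R^\mu{}_\alpha{}^\nu{}_\beta\,x^\alpha x^\beta+O(|x|^3).
\end{equation}
In a radially parallel spin frame, $\nabla_\mu F=\partial_\mu F-F\Gamma_\mu$,
where $\Gamma_\mu$ is traceless and
$\Gamma_\mu=\frac12x^\nu\Omega_{\nu\mu}+O(|x|^2)$.

\subsection{On the coincidence limit of $V_1$}\label{coeff}

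This subsection is needed only to express \eqref{trace} through the curvature.
The result is a special case of the heat coefficient of DeWitt and Gilkey
\cite{DeWitt,Gilkey}. We include the usual normal coordinate calculation, so that
every constant in theorem \ref{main} can be checked.

\begin{proposition}\label{v1}
\[
v=\Tr[V_1]=\frac12\Big(m^2+\frac R{12}\Big)^2-\frac{\Box R}{120}
-\frac{\Ric}{180}-\frac{7\,\Riem}{1440}.
\]
\end{proposition}

\begin{proof}
Use the coordinates and the frame above. Put
$\partial^2\doteq\eta^{\mu\nu}\partial_\mu\partial_\nu$, $\phi\doteq\ln u$ and
\[
E\doteq u^{-1}P_xU
=b+\Gamma^\mu\Gamma_\mu-\big(\operatorname{div}\Gamma+2\Gamma^\mu\partial_\mu\phi\big),
\qquad b\doteq u^{-1}\Box u-\tfrac14R-m^2,
\]
where the divergence is taken entry by entry. By \eqref{transport} and
\eqref{radial}, $V_0=-\frac u2\int_0^1E(tx)\,dt$ and
$[V_1]=-\frac14[P_xV_0]$. The first order coefficients of the operator
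$u^{-1}P_xu$ vanish at the origin, so
\[
[V_1]=\tfrac18E(0)^2+\tfrac1{24}\,\partial^2E(0).
\]
The term of $E$ in parentheses is traceless and vanishes at the origin, and
$\partial^2(\Gamma^\mu\Gamma_\mu)(0)=\frac12\Omega_{\mu\nu}\Omega^{\mu\nu}$.
Hence, by \eqref{spin},
\begin{equation}\label{vb}
v=\tfrac12b(0)^2+\tfrac16\,\partial^2b(0)-\tfrac1{96}\Riem .
\end{equation}

It remains to expand the scalar $u^{-1}\Box u$ to second order. Let
$\Sigma^\mu{}_\nu\doteq\nabla_\nu\sigma^\mu$ and
$\sR^\mu{}_\nu\doteq R^\mu{}_{\alpha\nu\beta}\sigma^\alpha\sigma^\beta$.
Differentiating $\sigma^\mu\sigma_\mu=2\sigma$ twice gives, in a radially
parallel frame,
\[
x^\mu\partial_\mu\Sigma+\Sigma^2-\Sigma+\sR=0,\qquad\Sigma(0)=1 .
\]
Denote homogeneous Taylor components by a subscript. Then $\Sigma_1=0$,
$\Sigma_2=-\frac13\sR_2$ and $\Sigma_4=-\frac15(\sR_4+\frac19\sR_2^2)$. By
\eqref{normal}, $2j\,\phi_j=-\tr\Sigma_j$ for $j\geq1$. Therefore
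$\phi_0=\phi_1=0$ and
\[
\phi_2=\tfrac1{12}R_{\alpha\beta}x^\alpha x^\beta,\qquad
\phi_4=\Big(\tfrac1{80}\nabla_\rho\nabla_\tau R_{\alpha\beta}
+\tfrac1{360}R^\mu{}_{\alpha\nu\beta}R^\nu{}_{\rho\mu\tau}\Big)
x^\alpha x^\beta x^\rho x^\tau .
\]
Since $|\det g|^{1/2}=u^{-2}$, we have
$u^{-1}\Box u=\partial_\mu(g^{\mu\nu}\partial_\nu\phi)
-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. Its value at the origin is
$\partial^2\phi_2=R/6$. By \eqref{normal}, its quadratic part is
\[
\partial^2\phi_4
+\tfrac1{18}\big(R^\mu{}_\alpha{}^\nu{}_\beta R_{\mu\nu}
-R_\alpha{}^\nu R_{\nu\beta}\big)x^\alpha x^\beta
-\tfrac1{36}R_\alpha{}^\nu R_{\nu\beta}\,x^\alpha x^\beta .
\]
Apply $\partial^2$. The middle term gives zero and the last gives
$-\frac1{18}\Ric$. On a quartic form, $\partial^2\partial^2$ gives eight times
the sum of the three complete contractions of the coefficient. The Bianchi
identities $\nabla^\alpha R_{\alpha\beta}=\frac12\nabla_\beta R$ and
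$R_{\mu\alpha\nu\beta}R^{\nu\alpha\mu\beta}=\frac12\Riem$ then yield
\[
\partial^2\partial^2\phi_4
=\tfrac15\Box R+\tfrac1{45}\big(\Ric+\tfrac32\Riem\big).
\]
Altogether,
\[
b(0)=-m^2-\tfrac1{12}R,\qquad
\partial^2b(0)=\big(\tfrac15-\tfrac14\big)\Box R
+\tfrac1{30}\big(\Riem-\Ric\big).
\]
Substitution in \eqref{vb} proves the claim.
\end{proof}

\end{document}
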